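\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}

\title[The Amer--Brumer theorem for zero-cycles]
{The Amer--Brumer theorem for zero-cycles:\\ exact indices and degrees of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Consider two forms $f$ and $g$ of degree $d$ in $n+1\geq 3$ variables over a
field $k$. They define a variety $X\subset\P^n_k$, with equations $f=g=0$, and a
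hypersurface $W$ over $K=k(t)$, with equation $f+tg=0$. For $d=2$, the theorem of
Amer \cite{A} and Brumer \cite{B} says that $X$ has a rational point exactly when
$W$ has one (see \cite[17.14]{EKM}). For arbitrary $d$, Colliot-Th\'el\`ene and
Levine \cite{CTL} proved that the indices $I(X/k)$ and $I(W/K)$ have the same
prime divisors. They also gave two extensions to systems of at most $n$ forms.

We first determine the index itself. For two forms the answer is
\[
I(W/K)=\gcd(d,I(X/k)).
\]
Theorem \ref{index} gives the corresponding formula for any number of generic
combinations of any number of forms, and for cycles of any dimension. It contains
the three theorems of \cite{CTL}.

One would like a statement closer to that of Amer and Brumer, with control of the
degrees of individual points. If $d\geq2$ and $W$ has a rational point, then $X$
has a closed point whose degree is not divisible by $d$. Can this degree be
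\emph{bounded in terms of $d$ and $n$}? We settle this for smooth $X$ in the whole
Fano range $n\geq d$: a bound exists if $d=2$ or $d=n=3$, and in no other case.
More precisely, for $d\geq3$, $n\geq\max(d,4)$ and any $N$, there is a smooth $X$
such that $W$ has a rational point while all closed points of $X$ of degree at most
$N$ have degree divisible by $d$ (Theorem \ref{pencils}). Among systems of several
forms, only pairs of quadratic forms admit a bound for every $n$
(Theorem \ref{classification}).

The index formula rests on the vector bundle argument used for Franchetta type
statements \cite{PSY}. Its version with a base locus, on a smooth projective
variety, is due to Fu and Laterveer \cite[Prop.~2.4]{FL}; see also \cite{ChL} for
generic complete intersections. Most of the work goes into the second question. We
bound degrees from below by ranks of differential forms. This idea goes back to
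Mumford \cite{M}, and Voisin \cite[Thm.~1.4]{V} recently used forms to show that
the least odd degree of a point on a quartic threefold is unbounded. Section
\ref{low} is a variant of her construction with symmetric powers. The additional
difficulty here is that $W$ must acquire a rational point. For $d\geq4$ we
therefore work over the function field of a space of sections of the pencil, and
study it by degenerating sections to combs, as in \cite{KMM,GHS}.

Varieties are separated schemes of finite type over a field, and a subscript
denotes extension of scalars.

\section{Indices and generic sections}

\begin{definition}
The index $I(X/k)$ of a $k$-variety $X$ is the gcd of the degrees of its closed
points. If $X$ is closed in $\P^n_k$, we write $I_m(X/k)$ for the gcd of the
degrees of its integral closed subvarieties of dimension $m$, so that $I_0=I$.
The gcd of the empty set is $0$.
\end{definition}

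\begin{lemma}\label{pure}
Let $K$ be the function field of $\A^\nu_k$.
\begin{enumerate}
\item[(a)] If $\mathcal Y\to\A^\nu_k$ is a morphism of varieties with generic fibre
$Y$, the restriction $\CH_{m+\nu}(\mathcal Y)\to\CH_m(Y)$ is onto.
\item[(b)] For every $k$-variety $X$, the map $\CH_m(X)\to\CH_m(X_K)$ is onto.
Hence passing from $k$ to $K$ changes neither $I$ for proper $X$, nor $I_m$ for
closed $X\subset\P^n_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take closures. For (b), apply (a) to $X\times\A^\nu$ and use that
pull-back to an affine bundle is onto \cite[Prop.~1.9]{F}.
\end{proof}

If $s$ is a section of a vector bundle $E$ of rank $c$ on a variety $P$, with zero
scheme $Y$, there is a refined Gysin map $s^!:\CH_{m+c}(P)\to\CH_m(Y)$. It commutes
with restriction to open subsets, and its composite with push-forward to $P$ is
$c_{\rm top}(E)\cap-$. It sends $[T]$ to $[T\cap Y]$ whenever $s|_T$ is a regular
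section \cite[\S6.2, \S14.1]{F}. We need the following form of
\cite[Prop.~2.4]{FL}, in which $k$ and $P$ are arbitrary.

\begin{proposition}\label{chow}
Let $E$ be a vector bundle of rank $c$ on a $k$-variety $P$. Let
$s_1,\dots,s_\nu$ be sections with common zero scheme $X$, and assume that they
generate $E$ over $P\setminus X$. Put $K=k(t_1,\dots,t_\nu)$, and let
$Y\subset P_K$ be the zero scheme of $s=\sum t_is_i$. Then $\CH_m(Y)$ is generated
by the image of $\CH_m(X)$ and the classes $s^!(b_K)$ with $b\in\CH_{m+c}(P)$.

In particular, if $P$ is proper, then $I(Y/K)$ is the gcd of $I(X/k)$ and the
integers $\deg(c_{\rm top}(E)\cap b)$ with $b\in\CH_c(P)$.
\end{proposition}

\begin{proof}
Put $U=P\setminus X$. The kernel $\mathcal Y\subset U\times\A^\nu$ of
$\cO_U^\nu\to E|_U$ is a vector bundle of rank $\nu-c$ over $U$, and its generic
fibre over $\A^\nu$ is $Y\setminus X_K$. By \cite[Prop.~1.9]{F} and Lemma
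\ref{pure}(a), the group $\CH_m(Y\setminus X_K)$ is generated by the classes
$[T_K\cap Y]$, where $T\subset U$ is closed and integral of dimension $m+c$.
Locally on $T$, a linear change of the $t_i$ with coefficients in $\cO_T$ turns $s$
into $(t_1,\dots,t_c)$. So $s$ is regular on $T_K$, and $[T_K\cap Y]$ is the
restriction of $s^![\overline T_K]$. We conclude by the exact sequence
\[
\CH_m(X_K)\to\CH_m(Y)\to\CH_m(Y\setminus X_K)\to0
\]
and Lemma \ref{pure}(b).
\end{proof}

\section{Systems of several forms: the exact index}

\begin{theorem}\label{index}
Let $k$ be a field, and let $c\geq1$ and $0\leq m\leq n-c$.
\begin{enumerate}
\item[(a)] For $1\leq i\leq c$, let $\Phi_i$ be a finite family of forms of degree
$d_i\geq1$ in $n+1$ variables over $k$. Assume that all these families have the
same zero set $X\subset\P^n_k$. Form a linear combination of each family, using
independent variables as coefficients, and let $K$ be the field they generate over
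$k$. The variety $Y\subset\P^n_K$ defined by these $c$ combinations satisfies
\[
I_m(Y/K)=\gcd(d_1\cdots d_c,\,I_m(X/k)).
\]
\item[(b)] Let $f_0,\dots,f_r$, with $r\geq c$, be any forms of degree $d\geq1$
over $k$, with zero set $X\subset\P^n_k$. Let $K=k(t_{ij})$, with independent
variables $t_{ij}$ for $0\leq i<c\leq j\leq r$, and define $Y\subset\P^n_K$ by
$f_i+\sum_{j=c}^r t_{ij}f_j=0$ for $0\leq i<c$. Then
\[
I_m(Y/K)=\gcd(d^c,\,I_m(X/k)).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Apply Proposition \ref{chow} to $E=\bigoplus\cO(d_i)$ on $\P^n$. The group
$\CH_{m+c}(\P^n)$ is generated by a linear subspace, whose image under $s^!$ has
degree $d_1\cdots d_c$.

(b) Apply (a) with every $\Phi_i$ equal to $(f_0,\dots,f_r)$. Write the matrix of
coefficients as $(A_1\ A_2)$, with $A_1$ square. The entries $t_{ij}$ of
$A_1^{-1}A_2$ and the entries of $A_1$ are independent generators of the same
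field. So the variety in (a) is obtained from the one in (b) by a purely
transcendental extension, and Lemma \ref{pure}(b) applies.
\end{proof}

\begin{remark}
Take $m=0$. Theorems 1, 2 and 3 of \cite{CTL} concern the cases $c=r=1$, $c=r$ and
$c=1$ of (b), and assume $n\geq r+1$. Under this assumption $I(X/k)$ divides
$d^{r+1}$ \cite[Lemme~2]{CTL}. It therefore has the same prime divisors as
$\gcd(d^c,I(X/k))$, and those theorems follow. For a pencil without fixed
component, our formula can also be extracted from the proof of their Theorem 1.
\end{remark}

\begin{remark}
For $n\geq r+1$, every divisor of $d^{r+1}$ occurs as $I(X/k)$. Indeed, write it as
$e_0\cdots e_r$ with $e_i\mid d$, let $f_i$ be a power of a generic form of degree
$e_i$, and use (a) with empty zero set. Thus (b) describes all possible pairs of
indices, and the two indices need not be equal.
\end{remark}

\section{Zero-cycles and differential forms}\label{forms}

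Let $k_0$ be a field of characteristic zero, $X$ a smooth projective geometrically
connected $k_0$-variety of dimension $q\geq1$, and $\omega\in H^0(X,\Omega^q)$. We
recall Mumford's construction \cite{M}. If $M$ is a smooth integral $k_0$-variety,
a cycle $\Gamma\in\CH^q(M\times X)$ has a class in $H^q(M\times X,\Omega^q)$.
Pairing its K\"unneth component in $H^0(M,\Omega^q)\otimes H^q(X,\cO)$ with
$\omega$ gives a regular $q$-form $\Gamma^*\omega$ on $M$. It is additive in
$\Gamma$ and linear in $\omega$, and has the following standard properties.
\begin{enumerate}
\item[(i)] The form $\Gamma^*\omega$ and the degree of $\Gamma$ over $M$ are
compatible with pull-back along every morphism $M'\to M$ of smooth integral
varieties.
\item[(ii)] The form depends only on the generic fibre $z\in\CH_0(X_{k_0(M)})$ of
$\Gamma$. We also denote it by $z^*\omega$. It is regular on every smooth model of
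$k_0(M)$.
\item[(iii)] If $\Gamma$ is the graph of $x:M\to X$, then
$\Gamma^*\omega=x^*\omega$.
\end{enumerate}

The kernel of a form at a point is the space of tangent vectors whose contraction
with the form is zero. The \emph{rank} of the form is the codimension of its kernel
at the generic point. It bounds that codimension at every point, so the rank cannot
increase under pull-back. An effective zero-cycle becomes a sum of graphs after a
finite extension of $k_0(M)$. Hence
\begin{equation}\label{rank}
\operatorname{rank}(z^*\omega)\leq q\deg z\qquad\text{if $z$ is effective.}
\end{equation}
For the same reason, $z^*\omega=0$ if $z$ comes from $\CH_0(X)$.

A form on a variety which is smooth over $X$ will be called \emph{horizontal} if
its kernel contains the vertical vectors, that is, those tangent to the fibres over
$X$. This can be checked on a dense open subset, and it is preserved by pull-back
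along morphisms over $X$. We write $P^{(e)}$ for the $e$-fold fibre product of $P$
over $X$.

\begin{lemma}\label{symmetric}
Let $P$ be smooth and projective over a dense open subset of $X$. Assume that the
geometric fibres are connected surfaces with no nonzero regular $1$-form. Then a
regular $\mathfrak S_e$-invariant $q$-form $\Omega$ on $P^{(e)}$ of rank less than
$2e$ is horizontal.
\end{lemma}

\begin{proof}
Extend scalars to an algebraic closure. Suppose that $\Omega$ is not horizontal.
Let $s\geq1$ be the largest number of vertical vectors in a $q$-tuple on which
$\Omega$ is nonzero. Take such a tuple, at a point over $x\in X$, and let
$\xi_1,\dots,\xi_{q-s}\in T_xX$ be the images of its other vectors. Contract
$\Omega$ with lifts of the $\xi_j$ and restrict to the fibre $P_x^e$. By maximality
of $s$ the result does not depend on the lifts. It is thus a nonzero regular
invariant $s$-form $\Omega'$ on $P_x^e$.

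By the K\"unneth formula, $s$ is even and $\Omega'=\sum_{|I|=s/2}\Omega_I$, where
$\Omega_I$ comes from a form of top degree on $P_x^I$. By invariance no $\Omega_I$
is zero. At a general point we may therefore write
\[
\Omega'=\sum_{|I|=s/2}c_I\bigwedge_{i\in I}\sigma_i,\qquad c_I\neq0,
\]
where $\sigma_i$ is an area form on the $i$-th tangent plane. Contract with a
vertical vector $v=(v_1,\dots,v_e)$. The term indexed by $I$ and $i\in I$ has degree
$1$ in the factor $i$ and degree $2$ in the other factors of $I$. These
multidegrees are distinct, so the contraction vanishes only if $v=0$. Hence the
kernel of $\Omega$ at this point contains no nonzero vertical vector, and the rank
is at least $2e$.
\end{proof}

In the constructions below, $\mathbf A$ is the affine space over $\Q$ of systems of
$r+1$ forms of degree $d$ in $n+1$ variables, and $k_0=\Q(\mathbf A)$. The generic
system defines a smooth complete intersection $X\subset\P^n_{k_0}$ of dimension
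$q=n-r-1$. Let $h\in\CH_0(X)$ be the class of a linear section; its degree is
$d^{r+1}$.

We shall often use the following observation. Let $\mathcal B$ be a smooth integral
$\Q$-variety of configurations in $\P^n$, which impose linear conditions of constant
rank on the forms. This gives a vector subbundle
$\mathcal E\subset\mathcal B\times\mathbf A$. If the generic fibre $M$ of
$\mathcal E\to\mathbf A$ is nonempty, it is a smooth integral $k_0$-variety and
$k_0(M)=\Q(\mathcal E)$. So, over $k_0(M)$, our system is the \emph{generic}
solution of the linear conditions imposed by a configuration defined over
$\kappa=\Q(\mathcal B)$.

\begin{lemma}\label{test}
In this situation, suppose that the conditions say that all the forms vanish at a
closed point $D\in\P^n_\kappa$ which is cut out by forms of degree $d$. If the
degree of $z\in\CH_0(X_{k_0(M)})$ is not divisible by $d^{r+1}$, then
$z^*\omega=\alpha\,D^*\omega$ for a nonzero integer $\alpha$.
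\end{lemma}

\begin{proof}
Proposition \ref{chow}, applied over $\kappa$, gives $z=\alpha D+\beta h$. The
hypothesis on the degree forces $\alpha\neq0$, and $h^*\omega=0$.
\end{proof}

\section{Two cubic forms, three quadratic forms}\label{low}

\begin{theorem}\label{small}
Let $(d,r,n)$ be $(3,1,4)$ or $(2,2,5)$, and let $N\geq1$. There are a finitely
generated extension $k$ of $\Q$ and forms $f_0,\dots,f_r$ of degree $d$ over $k$,
defining a smooth surface in $\P^n_k$, with the following properties. The form
$f_0+t_1f_1+\dots+t_rf_r$ has a nontrivial zero over $k(t_1,\dots,t_r)$, and every
closed point of the surface of degree at most $N$ has degree divisible by
$d^{r+1}$.
\end{theorem}

\begin{proof}
Let $X/k_0$ be the generic complete intersection. It has a nonzero regular $2$-form
$\omega$ and no nonzero regular $1$-form. Choose $e>N$, a power of $2$ if $d=3$ and
odd if $d=2$. Let $k$ be the subfield of $L=k_0(X^e)$ fixed by the cyclic
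permutations of the factors. Then $L/k$ is cyclic of degree $e$, and
$X(L)\neq\emptyset$.

If $d=2$, the required zero exists by Springer's theorem on extensions of odd
degree \cite{S}. If $d=3$, then $L(t_1)/k(t_1)$ is a tower of quadratic extensions.
A zero of a cubic form descends through each step, by intersecting with the line
through two conjugate points.

Let $Q$ be a closed point of $X_k$ of degree at most $N$, and let $\Gamma$ be the
closure of $Q_L$ in $X^e\times X$. By the K\"unneth formula and cyclic invariance,
$\Gamma^*\omega=\sum_i\mathrm{pr}_i^*\beta$ for a $2$-form $\beta$ on $X$. If
$\beta$ were nonzero, this form would have rank $2e$, contrary to \eqref{rank}. So
$\Gamma^*\omega=0$. Pulling $\Gamma$ back along the diagonal $X\to X^e$ gives
$z\in\CH_0(X_{k_0(X)})$ with $\deg z=\deg Q$ and $z^*\omega=0$. Now apply Lemma
\ref{test} with $\mathcal B=\P^n$ and $M=X$. Here $D$ is the generic point and
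$D^*\omega=\omega\neq0$. Hence $d^{r+1}$ divides $\deg Q$.
\end{proof}

\section{Systems of two forms, I: twisted cubics}\label{cubics}

In this section $r=1$ and $n=d\geq4$. The generic pair $(f,g)$ defines $X/k_0$, of
dimension $q=d-2\geq2$ and with canonical bundle $\cO_X(d-1)$. Let
$Z\subset\P^1\times\P^n$ be the total space of the pencil. It is smooth, being the
blow-up of $\P^n$ along $X$. Its fibre $Z_t$ over $t\in\A^1$ is given by $f+tg=0$.

A twisted cubic $C\subset\P^n$ is projectively normal and is cut out by quadrics.
Its normal bundle is
\[
\cN_C\simeq\cO_{\P^1}(5)^2\oplus\cO_{\P^1}(3)^{n-3}.
\]
So the twisted cubics containing a given subscheme $\tau$ of length $j\leq4$ form a
family of dimension at most
\begin{equation}\label{count}
h^0(\cN_C(-\tau))=4n-j(n-1).
\end{equation}
Let $\varphi$ be a form of degree $d$ vanishing on $C$. Its differential is a map
$\cN_C\to\cO_{\P^1}(3d)$. We call $C$ \emph{free} on $\{\varphi=0\}$ if the induced
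map
\[
H^0(\cN_C(-x))\to H^0(\cO_{\P^1}(3d)(-x))
\]
is onto; this does not depend on $x\in C$. In that case the hypersurface is smooth
along $C$, and the normal bundle of $C$ in it is globally generated, of degree
$3n+1-3d=1$.

\begin{lemma}\label{irreducible}
Let $\kappa$ be a field of characteristic zero and $x\in\P^n(\kappa)$. Let $H$ be
the variety of twisted cubics through $x$, and $V$ the space of forms of degree $d$
vanishing at $x$. Then $H$ is $\kappa$-rational. For the generic $\varphi\in V$, the
members of $H$ lying on $\{\varphi=0\}$ are free, and they form a nonempty smooth
geometrically irreducible curve.
\end{lemma}

\begin{proof}
The variety $H$ is homogeneous under the stabilizer of $x$ in
$\mathrm{PGL}_{n+1}$. Choose a vector $v_0$ representing $x$ and a nonzero linear
form $\ell$ with $\ell(v_0)=0$. A member of $H$ transverse to $\{\ell=0\}$ at $x$
has exactly one parametrization $v_0+uv_1+u^2v_2+u^3v_3$ with $\ell(v_1)=1$ and
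$\ell(v_2)=0$. Thus $H$ is rational, of dimension $3n+1$.

We may now assume $\kappa$ algebraically closed. The incidence variety
$J\subset H\times V$ is a vector subbundle of corank $3d$, so $\dim J=\dim V+1$. The
projection $J\to V$ is smooth exactly at the free pairs.

Let us find a free pair. Every map $\cN_C\to\cO_{\P^1}(3d)$ is the differential of
a form vanishing on $C$. For the summands $\cO_{\P^1}(3)$, use multiples of the
linear equations of $C$. For the other two, the quadratic equations of $C$ in its
span give
\[
0\to\cO_{\P^1}(3d-8)\to\cO_{\P^1}(3d-6)^3\to\cO_{\P^1}(3d-5)^2\to0,
\]
and this sequence is exact on global sections. We may therefore take arbitrary
monomials as the components of the differential. The images of the summands of
$H^0(\cN_C(-x))$ are then spanned by blocks of $5,5,3,\dots,3$ consecutive
monomials, placed as we wish. Their lengths add up to $3d+1$, so they can cover the
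$3d$ monomials of degree $3d-1$. Hence $J\to V$ is dominant. By generic smoothness,
its generic fibre $J_\eta$ is a smooth curve consisting of free pairs.

It remains to show that $J_\eta\times J_\eta$ is irreducible. Each component of
$J\times_VJ$ which dominates $V$ has dimension $\dim V+2$, and we show that there is
only one. The part lying over the diagonal of $H^2$ has dimension $\dim V+1$. Let
$C\neq C'$, and let $j$ be the length of $C\cap C'$. The quadrics containing $C$ cut
on $C'$ a linear system of degree $6$ with fixed part $C\cap C'$, so
$1\leq j\leq6$. Two coprime binary forms of degree $6-j$ generate all forms of
degree at least $11-2j$, hence all forms of degree $3d-j$. So $C'$ imposes exactly
$3d+1-j$ conditions on the forms of degree $d$ containing $C$. The fibre of
$J\times_VJ$ over $(C,C')$ therefore has dimension $\dim V-6d+j-1$.

Over the open subset $j=1$ of $H^2$ we get a vector bundle, which is irreducible.
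Suppose $j\geq2$, and put $i=\min(j,4)$. Then $C'$ contains a divisor of degree $i$
on $C$ passing through $x$, and such divisors depend on $i-1$ parameters. By
\eqref{count}, these pairs $(C,C')$ have codimension at least
\[
(i-1)(n-2)\geq 2(i-1)>j-1
\]
in $H^2$. As $\dim H^2=6d+2$, their preimage has dimension less than $\dim V+2$.
\end{proof}

Let $F$ be the $k_0$-variety of triples $(t,x,C)$, where $t\in\A^1$, $x\in X$, and
$C$ is a free twisted cubic on $Z_t$ through $x$. By freeness, $F\to\A^1\times X$ is
smooth of relative dimension $1$. Over $k_0(X)$, the pair $(f,g)$ is the generic
pair of forms vanishing at the generic point of $\P^n_\Q$. So Lemma
\ref{irreducible}, with $\kappa=\Q(\P^n)$, shows that the generic fibre of
$F\to\A^1\times X$ is geometrically irreducible. It follows that the generic fibre
$T$ of $F\to X$ is a smooth geometrically irreducible surface, and that all the
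$F^{(e)}$ are integral.

\begin{lemma}\label{regular}
A smooth projective model of $T$ has no nonzero regular $1$-form.
\end{lemma}

\begin{proof}
We keep the notation $H,V,J$, over $\kappa=\Q(\P^n)$. Shrink $H$ to an open subset of
an affine space, and shrink $J$ and $T$ accordingly. Consider the tuples
$(f,g,t,C,t',C')$ in $V^2\times(\A^1\times H)^2$ with $t\neq t'$, such that $f+tg$
vanishes on $C$ and $f+t'g$ vanishes on $C'$. Taking $f+tg$ and $f+t'g$ as
coordinates identifies their variety with $J\times J\times\{t\neq t'\}$. It is
therefore smooth with trivial Picard group. Its generic fibre over $V^2$ contains
$(T\times T)\setminus\{t=t'\}$ as an open subset, so the latter has trivial Picard
group too. The divisor $\{t=t'\}=T\times_{\A^1}T$ is principal. It is integral,
because $T\to\A^1$ is smooth with geometrically irreducible generic fibre. Hence
$\Pic(T\times T)=0$.

Let $\overline T$ be a smooth projective compactification. Every line bundle on
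$\overline T\times\overline T$ is represented by a divisor on the boundary, so it
has the form $L_1\boxtimes L_2$. Apply this to the pull-back of an ample bundle
under the difference map
$\overline T\times\overline T\to\operatorname{Alb}(\overline T)$. If the Albanese
variety were nonzero, there would be a curve $\gamma$, over the algebraic closure,
not contracted by the Albanese map. Both $L_1$ and $L_2$ would have positive degree
on $\gamma$. But $L_1\otimes L_2$ is trivial, since the difference map is constant
on the diagonal. So the Albanese variety is zero, which proves the lemma.
\end{proof}

For general $(t,x,C)\in F$, the restriction $g|_C$ is a general section vanishing at
$x$. So $C\cap X$ consists of $3d$ distinct points. Let
$z_F\in\CH_0(X_{k_0(F)})$ be the class of $(C\cap X)-x$.

\begin{lemma}\label{nonzero}
For some $\omega\in H^0(X,\Omega^q)$, the form $z_F^*\omega$ on $F$ is not
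horizontal.
\end{lemma}

\begin{proof}
Let $\widetilde F$ parametrize the tuples $(t,C,x_1,\dots,x_{3d})$, where $C$ is
free on $Z_t$ and meets $X$ in the distinct points $x_i$. It is \'etale over $F$, by
taking $x=x_1$, and $z_F^*\omega$ pulls back to $\sum_{i\geq2}x_i^*\omega$. By
symmetry, each $x_i:\widetilde F\to X$ is smooth of relative dimension $2$. Fix a
geometric generic point of $\widetilde F$, and let $\Lambda_i$ be the kernel of the
differential of $x_i$ there.

We claim that $\Lambda_i\cap\Lambda_j=0$ for $i\neq j$. By symmetry, and since the
characteristic is zero, it suffices to show that the fibre of $(x_1,x_2)$ through
any geometric generic point is finite. Let $V'$ be the space of forms of degree $d$
vanishing at $x_1$ and $x_2$. Let $\Sigma\subset V'$ be the closure of the cone of
forms which vanish on some twisted cubic through these two points. By \eqref{count},
\[
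\operatorname{codim}\Sigma\geq(3d-1)-(2n+2)=d-3>0.
\]
The configuration $(t,C,x_1,x_2)$ imposes the conditions $(f+tg)|_C=0$ and
$g\in V'$. By the observation preceding Lemma \ref{test}, $g$ is generic in $V'$, so
$g\notin\Sigma$. Since $\Sigma$ is a closed cone, $f+t'g$ lies in $\Sigma$ for only
finitely many $t'$. In a fixed $Z_{t'}$, a free twisted cubic cannot move while
keeping two points fixed, because its normal bundle is globally generated of degree
$1$. This proves the claim.

By linearity in $\omega$, we may choose $\omega$ over the field of our geometric
point. The restriction $H^0(\P^n,\cO(d-1))\to H^0(\cO_{\P^1}(3d-3))$ to $C$ is onto.
So there is an $\omega$ which vanishes at $x_4,\dots,x_{3d}$ but not at $x_2$. The
planes $\Lambda_1$ and $\Lambda_3$ both inject into $T_{x_2}X$. Choose
$v_1\in\Lambda_1$ and $v_2\in\Lambda_3$ with independent images, and add vectors
$v_3,\dots,v_q$ so that the images form a basis of $T_{x_2}X$. Then
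\[
\sum_{i\geq2}x_i^*\omega(v_1,\dots,v_q)=x_2^*\omega(v_1,\dots,v_q)\neq0,
\]
and $v_1$ is vertical for $x_1$.
\end{proof}

\section{Systems of two forms, II: degrees of points}

\begin{theorem}\label{pencils}
Let $d\geq3$, $n\geq\max(d,4)$ and $N\geq1$. There are a finitely generated
extension $k$ of $\Q$ and forms $f,g$ of degree $d$ over $k$, defining a smooth
complete intersection in $\P^n_k$, such that:
\begin{enumerate}
\item[(a)] the form $f+tg$ has a nontrivial zero over $k(t)$;
\item[(b)] every closed point of $\{f=g=0\}$ of degree at most $N$ has degree
divisible by $d$.
\end{enumerate}
For $n=\max(d,4)$, one can require divisibility by $d^2$ in {\rm(b)}.
\end{theorem}

\begin{proof}
The case $(d,n)=(3,4)$ is contained in Theorem \ref{small}. We first treat
$n=d\geq4$, with the notation of Section \ref{cubics}. The field $k$ will be the
function field of a moduli space $M$ of curves on $Z$. We shall map two families to
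$M$, one suited to Lemma \ref{symmetric} and the other to Lemma \ref{test}, and
compare them where they meet.

\medskip
\emph{The moduli space.}
Let $\cM$ be the moduli space of stable maps $\mu$ of genus zero to $Z$ which have
degree $1$ over $\P^1$, have no nontrivial automorphism, and satisfy
$H^1(\mu^*T_Z)=0$. These are open conditions. We use the standard facts that $\cM$
is a smooth $k_0$-scheme carrying a universal family, and that maps with smooth
source are dense in it \cite{FP,BM}. A map with smooth source is a section of
$Z\to\P^1$. So (a) holds over $k=k_0(M)$, for every connected component $M$ of
$\cM$.

For $x\in X$, the section $\P^1\times\{x\}$ has normal bundle
$\cO^{n-2}\oplus\cO(-1)$ in $Z$, so the restriction of $T_Z$ to it has no $H^1$. On
a free twisted cubic in a fibre, and on a contracted component, the pull-back of
$T_Z$ is globally generated. Attaching such a component at one point preserves the
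vanishing of $H^1$. Thus $H^1(\mu^*T_Z)=0$ for every tree obtained from
$\P^1\times\{x\}$ by attaching such components.

\medskip
\emph{A supply of twisted cubics.}
The fibre $Z_0=\{f=0\}$ is defined over the field $k_1$ generated by the
coefficients of $f$. By Lemma \ref{irreducible}, the free twisted cubics through the
generic point of this $k_1$-variety form a nonempty curve. Choose a reduced finite
subscheme of that curve, of degree $e-1$, where
\[
e\geq3\qquad\text{and}\qquad 2e>qN,
\]
and embed it in the affine line by a primitive element. Spread out and extend scalars
to $k_0$. We get an open subset $Z_0^\circ\subset Z_0$, a finite \'etale cover
$R\to Z_0^\circ$ of degree $e-1$, and a function $\lambda$ on $R$. Each geometric
fibre $R_p$ consists of $e-1$ distinct free twisted cubics on $Z_0$ through $p$, and
$\lambda$ is injective on it. The open set $Z_0^\circ$ contains the generic point of
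$X$, because it is defined over $k_1$ and $g$ is generic over $k_1$.

\medskip
\emph{The first family.}
Write a point of $F^{(e)}$ as $(x;t_1,C_1;\dots;t_e,C_e)$. When the $t_i$ are
distinct, attach each $C_i\subset Z_{t_i}$ to $\P^1\times\{x\}$ at $(t_i,x)$. This
defines an $\mathfrak S_e$-invariant morphism from a dense open subset of $F^{(e)}$
to $\cM$. Let $M$ be the component containing its image, and put $k=k_0(M)$.

We now let $t_2,\dots,t_e$ tend to $0$. Let $\Delta$ be the subvariety of
$F^{(e)}\times\A^e$, with coordinates $\varepsilon,\lambda_2,\dots,\lambda_e$ on
$\A^e$, defined by
\[
t_i=\varepsilon\lambda_i\qquad(2\leq i\leq e)
\]
and by the following open conditions: the $\lambda_i$ are distinct, the curves
$C_2,\dots,C_e$ are distinct, and $t_1\notin\{0,t_2,\dots,t_e\}$. Since
$F\to\A^1\times X$ is smooth, so is the map
$(x,t_1,\varepsilon,\lambda_2,\dots,\lambda_e):\Delta\to X\times\A^{e+1}$. The locus
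$\varepsilon\neq0$ is therefore dense in $\Delta$. It is an open subset of
$F^{(e)}\times\mathbb G_m$, so $\Delta$ is smooth and integral.

The morphism from this locus to $M$ extends to $\Delta$. To see this, blow up
$\P^1_t\times\A^1_\varepsilon$ at $(0,0)$, pull this family of curves back to
$\Delta$, and map it onto $\P^1\times\{x\}$. The sections $t=t_i$ lift to disjoint
sections through smooth points of the fibres, and we attach the $C_i$ along them. For
$\varepsilon=0$ the resulting curve is $\P^1\times\{x\}$, with $C_1$ attached at
$t=t_1$ and with a contracted line attached at $t=0$ by its point $\infty$. For
$i\geq2$, the curve $C_i$ is attached to that line at $\lambda_i$. This map is stable
and has no nontrivial automorphism, since the contracted line carries $e\geq3$ nodes
and the other components are embedded with distinct images.

\medskip
\emph{The second family.}
Let $S$ be the variety of pairs $(C,D)$, where $C$ is a twisted cubic with
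$f|_C\neq0$, and $D$ is an effective divisor of degree $3d-1$ on $C$ which is
contained in $X$. There is a morphism $\iota$ from a dense open subset of $F$ to $S$,
given by
\[
\iota(t,x,C)=(C,(C\cap X)-x).
\]
So $S$ is nonempty. By the observation preceding Lemma \ref{test}, it is smooth and
integral. The generic divisor $D$ on the generic twisted cubic is a closed point. It
is cut out by forms of degree $d$, since $C$ is, and since $\cO_{\P^1}(3d)(-D)$ is
globally generated. Hence Lemma \ref{test} applies over $k_0(S)$.

For $(C,D)\in S$, divide $f|_C$ and $g|_C$ by the equation of $D$. This gives
sections $a\neq0$ and $b$ of a line bundle of degree $1$ on $C$. The equation
$a+tb=0$ defines a curve of type $(1,1)$ in $\P^1\times C$, contained in $Z$. Near
$t=0$ it maps isomorphically to $\P^1$, and it meets $Z_0$ at the zero $p$ of $a$.
When $p\in Z_0^\circ$, attach at this point a contracted line, by its point $\infty$.
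Attach to that line the cubics of $R_p$, at the points given by $\lambda$. This
construction uses no ordering of $R_p$, so it defines a family of stable maps over an
open subset of $S$. Let $U\subset S$ be the open subset over which they belong to
$\cM$, and let $\rho:U\to\cM$ be the resulting morphism.

At the point $\iota(t_1,x,C_1)$ we have $a=-t_1b$ and $p=x$. The curve of type
$(1,1)$ is then $(\P^1\times\{x\})\cup(\{t_1\}\times C_1)$. Choose an integral
variety $F'$, \'etale over a sufficiently small dense open subset of $F$, over which
the members of $R_x$ can be numbered $C_2,\dots,C_e$. Setting $\varepsilon=0$ and
$\lambda_i=\lambda(C_i)$ defines a morphism $F'\to\Delta$ over $X$. The two
constructions give the same family of stable maps over $F'$. So $\iota$ maps $F'$ to
$U$, and the diagram
\begin{equation}\label{square}
\begin{array}{ccc}
F'&\longrightarrow&\Delta\\[2pt]
{\scriptstyle\iota}\big\downarrow\phantom{\scriptstyle\iota}&&\big\downarrow\\[2pt]
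U&\stackrel{\rho}{\longrightarrow}&\cM
\end{array}
\end{equation}
commutes. As $U$ is integral, $\rho(U)\subset M$.

\medskip
\emph{Points of small degree.}
Choose $\omega$ as in Lemma \ref{nonzero}. Let $Q$ be a closed point of $X_k$ of
degree at most $N$. Let $\Gamma$ be its closure in $M\times X$, and put
$\Omega=\Gamma^*\omega$. By \eqref{rank}, the form $\Omega$ has rank at most
$qN<2e$, and so do all its pull-backs.

Spread out a smooth projective model of $T$ to a family $P$ over a dense open subset
of $X$. By Lemma \ref{regular}, we may assume that $P$ satisfies the hypotheses of
Lemma \ref{symmetric}. The pull-back of $\Omega$ to the function field of $F^{(e)}$
is $\mathfrak S_e$-invariant. By (i) and (ii), it is regular on $P^{(e)}$. It is
therefore horizontal, by Lemma \ref{symmetric}. By density, the pull-back of $\Omega$
to $\Delta$ is horizontal, and hence so is its pull-back to $F'$.

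Suppose that $d^2$ does not divide $\deg Q$. Lemma \ref{test}, applied to the generic
fibre of $\rho^*\Gamma$, gives $\rho^*\Omega=\alpha\,D^*\omega$ on $U$, with
$\alpha\neq0$. The universal divisor $D$ is finite and flat over $S$, and its
pull-back under $\iota$ is $z_F$. By \eqref{square}, the pull-back of $\Omega$ to $F'$
is thus that of $\alpha\,z_F^*\omega$, which is not horizontal. This contradiction
shows that $d^2$ divides $\deg Q$, and proves the theorem for $n=\max(d,4)$.

\medskip
\emph{Adding a variable.}
Suppose that $k,f,g$ satisfy (a) and (b) in $\P^n$, with $\{f=g=0\}$ a smooth
complete intersection. By Bertini's theorem we may change the basis of the pencil so
that $\{g=0\}$ is smooth; this preserves (a). Over $k'=k(s)$, consider the forms
\[
f(x)+sy^d,\qquad g(x)
\]
in the variables $x=(x_0,\dots,x_n)$ and $y$. They satisfy (a), as we see by setting
$y=0$. At a common zero we have $x\neq0$. The Jacobian criterion, applied separately
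for $y=0$ and $y\neq0$, shows that they define a smooth complete intersection.

Let $Q=(x:y)$ be a closed point of it of degree at most $N$. Let $v$ be a normalized
valuation of $k'(Q)$ above $s=0$. Scale the coordinates so that $x$ is integral at
$v$, with nonzero reduction $\bar x$. Then $g(\bar x)=0$. If $f(\bar x)=0$, the
residue degree of $v$ is divisible by $d$, by (b) over $k$. If $f(\bar x)\neq0$, then
$v(s)=-d\,v(y)$, so the ramification index is divisible by $d$. The degree of $Q$ is
the sum over $v$ of the products of these two numbers. It is thus divisible by $d$,
and the theorem follows by induction on $n$.
\end{proof}

\begin{theorem}\label{classification}
Let $d\geq2$. Consider systems $f_0,\dots,f_r$ of forms of degree $d$ in $n+1$
variables, over arbitrary fields $k$, such that $f_0+t_1f_1+\dots+t_rf_r$ has a
nontrivial zero over $k(t_1,\dots,t_r)$. Call a class of such systems \emph{bounded}
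if there is an $N$ such that each variety $\{f_0=\dots=f_r=0\}$ in the class has a
closed point whose degree is at most $N$ and is not divisible by $d$.
\begin{enumerate}
\item[(a)] Fix $n\geq d$. The class of pairs defining a smooth complete intersection
is bounded if and only if $d=2$ or $d=n=3$.
\item[(b)] Fix $r\geq1$. The class of all systems of $r+1$ forms is bounded for each
$n\geq r+1$ if and only if $(d,r)=(2,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $(d,r)=(2,1)$, the theorem of Amer and Brumer gives $N=1$. For $d=n=3$ in (a), the
variety is a curve of genus $10$. Its index divides $9$ and is prime to $3$ by Theorem
\ref{index}, so it is $1$. By Riemann--Roch the curve has an effective divisor of
degree $10$, and we may take $N=10$. The other cases of (a) follow from Theorem
\ref{pencils}.

For the other cases of (b), start from Theorem \ref{pencils} if $d\geq3$, and from
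Theorem \ref{small} if $d=2$. To increase $r$, add a new variable $y$ and the form
$y^d$. This preserves both the zero of the generic combination and the set of closed
points.
\end{proof}

\begin{remark}
Let $x(t)$ be a zero of $f+tg$ whose coordinates are coprime polynomials of maximal
degree $m$. Either it takes its values in $\{f=g=0\}$, or the binary forms obtained
from $f(x(t))$ and $g(x(t))$ have a common factor of degree $dm-1$. In the examples of
Theorem \ref{pencils} this forces $m>N/d$. So for $d\geq3$ and $n\geq\max(d,4)$, the
degree of a smallest zero admits no bound in terms of $d$ and $n$, even though the
coefficients of the form have degree at most $1$ in $t$. For quadratic forms over
$k(t)$ there is such a bound, while over function fields in two variables there is
none; see Prestel \cite{P}.
\end{remark}

\begin{remark}
Our construction needs rational curves through a general point of $Z_t$. It leaves
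open whether pairs defining a smooth complete intersection are bounded when
$4\leq n<d$.
\end{remark}

\begin{thebibliography}{EKM}

\bibitem[A]{A} M. Amer, \emph{Quadratische Formen \"uber Funktionenk\"orpern},
Dissertation, Mainz, 1976.

\bibitem[BM]{BM} K. Behrend and Yu. Manin, \emph{Stacks of stable maps and
Gromov--Witten invariants}, Duke Math. J. 85 (1996), 1--60.

\bibitem[B]{B} A. Brumer, \emph{Remarques sur les couples de formes quadratiques},
C. R. Acad. Sci. Paris S\'er. A 286 (1978), 679--681.

\bibitem[ChL]{ChL} A. Chatzistamatiou and M. Levine, \emph{Torsion orders of complete
intersections}, arXiv:1605.01913.

\bibitem[CTL]{CTL} J.-L. Colliot-Th\'el\`ene and M. Levine, \emph{Une version du
th\'eor\`eme d'Amer et Brumer pour les z\'ero-cycles}, arXiv:0911.4644.

\bibitem[EKM]{EKM} R. Elman, N. Karpenko and A. Merkurjev, \emph{The algebraic and
geometric theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ. 56, 2008.

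\bibitem[FL]{FL} L. Fu and R. Laterveer, \emph{Special cubic fourfolds, K3 surfaces
and the Franchetta property}, arXiv:2112.02437.

\bibitem[F]{F} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[FP]{FP} W. Fulton and R. Pandharipande, \emph{Notes on stable maps and
quantum cohomology}, Proc. Sympos. Pure Math. 62, Part 2 (1997), 45--96.

\bibitem[GHS]{GHS} T. Graber, J. Harris and J. Starr, \emph{Families of rationally
connected varieties}, J. Amer. Math. Soc. 16 (2003), 57--67.

\bibitem[KMM]{KMM} J. Koll\'ar, Y. Miyaoka and S. Mori, \emph{Rationally connected
varieties}, J. Algebraic Geom. 1 (1992), 429--448.

\bibitem[M]{M} D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces},
J. Math. Kyoto Univ. 9 (1969), 195--204.

\bibitem[PSY]{PSY} N. Pavic, J. Shen and Q. Yin, \emph{On O'Grady's generalized
Franchetta conjecture}, Int. Math. Res. Not. (2017), 4971--4983.

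\bibitem[P]{P} A. Prestel, \emph{On the size of zeros of quadratic forms over rational
function fields}, J. Reine Angew. Math. 378 (1987), 101--112.

\bibitem[S]{S} T. A. Springer, \emph{Sur les formes quadratiques d'indice z\'ero},
C. R. Acad. Sci. Paris 234 (1952), 1517--1519.

\bibitem[V]{V} C. Voisin, \emph{Unboundedness of zero-cycles on higher dimensional
Fano manifolds}, arXiv:2511.23080.

\end{thebibliography}

\end{document}
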